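# An elementary proof that Kummer towers over $\mathbb F_q(t)$ are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Ranero and Utreras proved, assuming a consequence of resolution of singularities, that certain infinite Kummer extensions of $\mathbb F_q(t)$ are undecidable. We give a short unconditional proof. One differential equation supplies arbitrarily large finite sets, and the constant term of a Laurent series codes relations on them. The proof uses no local–global principle and defines no ring of integers or valuation ring. Independently, we give a short unconditional proof of their analogue of Siegel's theorem.

## 1. Introduction

### Previous results

Let $q$ be a power of an odd prime $p$, and let $n\mid q-1$. Let $K_{\rm inf}$ be obtained from $\mathbb F_q(t)$ by adjoining the $n$-th roots of all monic irreducible polynomials of degree divisible by $n$. Martínez-Ranero and Utreras [MU] proved the following under a hypothesis (R4), which would follow from resolution of singularities in characteristic $p$.

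* **(A)** The theory of $K_{\rm inf}$, in the language of rings with a constant for $t$, is undecidable.
* **(B)** If $\mathfrak p$ is a place of a global function field $K$ of odd characteristic, the $\mathfrak p$-Pythagoras numbers of the finite separable extensions of $K$ are bounded.

Their proof of (A) has four parts.

1. The ring of integers of $K_{\rm inf}$ is defined by norm equations [MSU].
2. Integrality at the infinite places is defined using (B). The proof of (B) rests on the Brauer group of a global field, on Dittmann's definability results [Di], and on the conditional axiomatization of the existential theory of $\mathbb F_q((t))$ in [ADF2].
3. Integral bases and discriminants show that only finitely many integers have bounded size.
4. The criterion of J. Robinson and Henson, as developed in [MSU], then interprets a weak arithmetic.

Shlapentokh and Springer [SS] later defined integral closures of polynomial rings and of valuation rings, unconditionally, in a class of fields that includes $K_{\rm inf}$. Substituting their theorems for parts 1 and 2 removes (R4) from (A). This is the simplest earlier route to (A) that I know. It still needs the Hasse norm principle, both definability theorems, and parts 3 and 4.

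### What is new

**Theorem 1.** *Let $\mathbb F$ be any finite field, and let $n$ be prime to its characteristic. Let $M$ be generated over $\mathbb F(t)$ by any set of $n$-th roots of elements of $\mathbb F(t)$. Then the theory of $M$ in the language of rings is undecidable.*

This contains (A). It needs neither (R4) nor a constant for $t$, and it includes characteristic $2$. The main contribution is the proof in Section 2, which replaces all four parts above by two elementary lemmas and a direct coding of finite structures. Apart from basic field theory, it uses only the following classical fact of pure logic.

**Trakhtenbrot's theorem** ([Tr]; see [BGG, §2.1]). *No decidable set of relational first-order sentences contains every sentence that has a finite model and excludes every sentence that has no model.*

Statement (B) is therefore no longer needed for (A). Section 3 proves it separately, using a single quadratic form in four variables. The definition of $\pi_{\mathfrak p}$ is recalled there.

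**Theorem 2.** *Let $\mathfrak p$ be a place of a global function field $K$ of any characteristic. There is an $N$ such that $\pi_{\mathfrak p}(E)\le N$ for every finite extension $E/K$.*

### Sources of ideas

The plan of deducing undecidability from large finite definable sets is due to J. Robinson and Henson; see [MSU, §2]. Lemma 3 was suggested by Voloch's curves with finitely but unboundedly many rational points [Vo]. Its differential equation is known from the theory of minimal value set polynomials, where Borges and Conceição [BC, §4], building on work of Mills, determined the polynomial solutions. Artin–Schreier expressions, used in Lemma 4, are a standard tool in undecidability proofs, as in [Ph].

Section 3 follows the compactness strategy of Anscombe, Dittmann and Fehm [ADF1]. It also uses Kochen's classical argument [PR, Ch. 6], which we reprove, and J. Robinson's idea of expressing integrality by quadratic forms [Ro].

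## 2. Proof of Theorem 1

Let $q$ be a power of any prime $p$, let $n\mid q-1$, and put $K=\mathbb F_q(t)$. We first treat a field $L$ such that

$$
K\subseteq L\subseteq \mathbb F_q((1/t)),\qquad L\text{ is generated over }K\text{ by }n\text{-th roots of elements of }K. \tag{$*$}
$$

The field $K_{\rm inf}$ is of this kind. Indeed, a monic polynomial of degree $nj$ is $t^{nj}$ times a power series in $1/t$ with constant term $1$, and such a series has an $n$-th root because $p\nmid n$.

The extension $L/K$ is abelian of exponent dividing $n$. Write $x'$ for the termwise derivative of $x$ with respect to $t$. If $u^n=f\in K^\times$, then

$$
\frac{u'}{u}=\frac{f'}{nf}. \tag{1}
$$

So differentiation preserves $L$, and it is the only derivation of $L$ extending $d/dt$ on $K$. By this uniqueness it commutes with $\operatorname{Gal}(L/K)$.

Differentiation is definable in $L$ from the parameter $t$. The extension $L/L^p(t)$ is both separable and purely inseparable, so $L=L^p(t)$. Hence

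$$
y=x'\iff \exists x_0,\dots,x_{p-1}\ \Bigl(x=\sum_{i=0}^{p-1}x_i^p\,t^i\ \wedge\ y=\sum_{i=1}^{p-1}i\,x_i^p\,t^{i-1}\Bigr). \tag{2}
$$

Put $Q=q^2$. We use the definable sets

$$
X_a=\{x\in L: x^Q-x=a\,x'\},\qquad H=\{y^p-y+t\,z' : y,z\in L\}.
$$

### Large finite sets

**Lemma 3.** *Let $k\ge1$ and $a=t^{Q^k}-t$. Then $X_a$ is finite and contains more than $k$ elements of $K$.*

*Proof.* Let $Z$ be a variable, and put
$$
W=\prod_{i=1}^{k-1}\bigl(Z+t^{Q^i}\bigr),\qquad P=(Z+t)\,W .
$$
Differentiating the coefficients of $P\in K[Z]$ gives $W$. Raising them to the $Q$-th power gives $(Z+t^{Q^k})W=P+aW$. So every coefficient of $P$ lies in $X_a$. These $k+1$ coefficients are distinct, since that of $Z^{k-j}$ has degree $Q^{k-1}+\dots+Q^{k-j}$ in $t$.

For finiteness, note that $X_a$ is an $\mathbb F_q$-vector space stable under $\operatorname{Gal}(L/K)$. Let $x\in X_a$ and $G=\operatorname{Gal}(K(x)/K)$. Since $G$ is abelian of exponent dividing $n$, and $n\mid q-1$, we have
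$$
x=\sum_{\chi:G\to\mathbb F_q^\times}x_\chi,\qquad x_\chi=\frac1{|G|}\sum_{\sigma\in G}\chi(\sigma)^{-1}\sigma(x)\in X_a ,
$$
where $\chi$ runs over the characters of $G$. As $\sigma(x_\chi)=\chi(\sigma)x_\chi$, we get $x_\chi^n\in K$. Thus $X_a$ is spanned by its nonzero elements $u$ with $u^n\in K$. It suffices to show that there are finitely many of these.

Put $f=u^n$ and $m=(Q-1)/n$, so $m\ge2$. Dividing $u^Q-u=au'$ by $u$ and using (1) gives
$$
f^m-1=\frac an\cdot\frac{f'}{f}.
$$
At each irreducible polynomial the right side has at most a simple pole. A pole of $f$ there would give the left side a pole of order at least $m$. So $f\in\mathbb F_q[t]$, and comparing degrees gives $m\deg f<\deg a$. This leaves finitely many $f$, hence finitely many $u$. ∎

### Cutting out subsets

**Lemma 4.** *Let $A\subset L$ be finite and let $B\subseteq A\cap K$. There are $b\in K$ and $c\in K\setminus A$ such that*
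$$
B=\Bigl\{x\in A:\ \frac b{x-c}\in H\Bigr\}.
$$

*Proof.* Write $[w]$ for the constant term of $w\in\mathbb F_q((1/t))$. The map $\alpha\mapsto\alpha^p-\alpha$ on $\mathbb F_q$ is not injective, so it misses some $\theta\in\mathbb F_q$. We need two observations.

(a) *If $[w]=\theta$, then $w\notin H$.* This holds because $[y^p-y+tz']=[y]^p-[y]$.

(b) *If $w\in\mathbb F_q[t,1/t]$ and $[w]=0$, then $w\in H$.* Indeed, $H$ is an additive group. It contains $\alpha t^j=t(\alpha t^j/j)'$ for $\alpha\in\mathbb F_q$ and $p\nmid j$. It is closed under $p$-th powers, since $h^p=(h^p-h)+h$. So it contains $\alpha t^j$ for all $\alpha\in\mathbb F_q$ and all $j\neq0$.

Choose $c\in K\setminus A$ so that the elements $1/(x-c)$, for $x\in A$, are linearly independent over $\mathbb F_q$. Only finitely many $c$ fail: there are finitely many nonzero vectors $(\alpha_x)\in\mathbb F_q^A$, and each gives a nonzero rational function $\sum_x\alpha_x/(x-Z)$, which has finitely many zeros.

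Since $B\subseteq K$, we can choose a nonzero $d\in\mathbb F_q[t]$ such that $d/(x-c)$ is a polynomial for every $x\in B$. Put $e_x=d/(x-c)$ for $x\in A$. The linear map
$$
\mathbb F_q[t,1/t]\to\mathbb F_q^A,\qquad g\mapsto([g\,e_x])_{x\in A}
$$
is onto. Otherwise some nontrivial $\mathbb F_q$-linear combination $e$ of the $e_x$ would satisfy $[t^je]=0$ for all $j\in\mathbb Z$. Then $e=0$, contrary to independence.

So there is a $g$ with $[ge_x]=0$ for $x\in B$ and $[ge_x]=\theta$ for $x\in A\setminus B$. By (a) and (b), the element $b=gd$ works. ∎

### Undecidability

Let $\psi$ be a relational sentence. Given parameters $t,a,b,c$, define
$$
D=\Bigl\{x\in X_a:\ \frac b{x-c}\in H\Bigr\}.
$$
For each relation symbol $R$ of $\psi$, of arity $r$, take three more parameters $b_R,c_R,\lambda_R$, and interpret $R$ on $D$ by
$$
R(x_1,\dots,x_r)\iff \frac{b_R}{x_1+\lambda_Rx_2+\dots+\lambda_R^{r-1}x_r-c_R}\in H .
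$$
Here $u/w\in H$ abbreviates $\exists h\in H\,(hw=u)$. By (2), these conditions are formulas of the language of rings in the listed parameters. Let $\psi^*$ be the sentence

> there exist values of all the parameters, including $t$, for which $D$ is nonempty and the structure so defined satisfies $\psi$.

This is a sentence of the language of rings, computable from $\psi$.

*If $L\models\psi^*$, then $\psi$ has a model.* This is immediate. Whatever values the parameters take, the formulas define some set with some relations on it.

*If $\psi$ has a finite model, then $L\models\psi^*$.* Suppose the model has $k$ elements. Give $t$ its usual value and put $a=t^{Q^k}-t$. By Lemma 3, $X_a$ is finite and we may identify the universe of the model with a subset $B$ of $X_a\cap K$. By Lemma 4, we can choose $b,c$ so that $D=B$.

For each $R$, choose $\lambda_R\in K$ so that the map $(x_1,\dots,x_r)\mapsto\sum_i\lambda_R^{i-1}x_i$ is injective on $B^r$. Only finitely many values fail. Apply Lemma 4 to the image of $B^r$, which lies in $K$, and to its subset corresponding to the relation $R$ of the model. This gives $b_R,c_R$ that define exactly that relation. So $L\models\psi^*$.

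If the theory of $L$ were decidable, the set $\{\psi: L\models\psi^*\}$ would contradict Trakhtenbrot's theorem. **This proves Theorem 1 for all fields satisfying $(*)$, and in particular proves (A).**

### The remaining fields in Theorem 1

Let $M$ be as in Theorem 1. Choose a finite field $\mathbb F_q\supseteq\mathbb F$ containing all $n$-th roots of all elements of $\mathbb F$, and let $s^n=t$. Then $n\mid q-1$, and $X^n-f$ splits in $\mathbb F_q((1/s))$ for every $f\in\mathbb F(t)$. So the finite extension $L=M\cdot\mathbb F_q(s)$ of $M$ satisfies $(*)$, with $s$ in place of $t$.

Rewrite $\psi^*$ in coordinates with respect to a basis of $L/M$ containing $1$, and quantify existentially over the structure constants of that basis. The resulting sentence holds in $M$ if $\psi$ has a finite model. It fails if $\psi$ has no model, because any witnesses would define one. Trakhtenbrot's theorem applies as before. ∎

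## 3. Proof of Theorem 2

This section is independent of Section 2.

### Definitions and standard tools

Let $K$ be a global function field. Let $\mathfrak p$ be a place of $K$ with valuation ring $\mathcal O$, residue field $\mathbb F_q$ and uniformizer $\tau$. Let $F/K$ be a field extension.

Call a valuation $v$ of $F$, of any rank, *good* if $v\ge0$ on $\mathcal O$, the least positive value is $v(\tau)$, and the residue field is $\mathbb F_q$. For a finite extension, these are the places above $\mathfrak p$ with $e=f=1$. Put
$$
R_{\mathfrak p}(F)=\{r\in F: v(r)\ge0\text{ for all good }v\}.
$$

The Kochen operator is
$$
\gamma(z)=\frac1\tau\cdot\frac{z^q-z}{(z^q-z)^2-1}.
$$
Writing $\gamma(z)$ always includes the condition that $z$ is not a pole, and $\gamma(F)$ denotes the set of values. Note that $\gamma(0)=0$ and $\gamma(\tau)\in\mathcal O^\times$.

As in [ADF1, MU], let $R_{\mathfrak p,N}(F)$ be the set of roots in $F$ of monic polynomials of degree at most $N$ whose other coefficients all lie in one set
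$$
\Bigl\{\frac{\alpha}{1+\tau\beta}:\ \alpha,\beta\in g(\gamma(F),\dots,\gamma(F)),\ 1+\tau\beta\ne0\Bigr\}.
$$
Here $g$ ranges over the polynomials over $\mathcal O$ in $N$ variables of degree and height at most $N$, and $\tau$ ranges over the uniformizers of minimal height. There are finitely many such pairs $(g,\tau)$. So $R_{\mathfrak p,N}(F)$ is defined by a formula over $K$ that does not depend on $F$. These sets increase with $N$.

The *$\mathfrak p$-Pythagoras number* $\pi_{\mathfrak p}(F)$ is the least $N$ with $R_{\mathfrak p}(F)=R_{\mathfrak p,N}(F)$.

Besides Hensel's lemma, weak approximation, compactness, and the existence of points on conics over finite fields, we use two classical theorems.

* **Chevalley's extension theorem** [EP, Theorem 3.1.1]. If $I$ is a proper ideal of a subring $\Lambda$ of a field $F$, some valuation of $F$ is nonnegative on $\Lambda$ and positive on $I$.
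* **Hasse–Minkowski** ([OM, 66:1]; [Po] in characteristic $2$). A nondegenerate quadratic form over a global field has a nontrivial zero if it has one in every completion.

### Kochen's argument

**Lemma 5.** *Let $v$ be a valuation of $F$ with $v\ge0$ on $\mathcal O$ and $v(\tau)>0$. If $v$ is good, then $v\ge0$ on $\gamma(F)$. Otherwise $v(\tau\gamma(z)^3)<0$ for some $z\in F$.*

*Proof.* Put $u=z^q-z$. If $v$ is good, then $v(u)\neq0$ for every $z$. Hence $v\bigl(u/(u^2-1)\bigr)=|v(u)|\ge v(\tau)$.

Suppose the residue field is larger than $\mathbb F_q$. Take a unit $z$ with residue outside $\mathbb F_q$, avoiding the finitely many poles of $\gamma$. Then $v(u)=0$, so $v(\gamma(z))\le-v(\tau)$.

Suppose instead that $0<v(z)<v(\tau)$ for some $z$. Replacing $z$ by $\tau/z$ if necessary, assume $2v(z)\le v(\tau)$. Then $2v(\gamma(z))=2v(z)-2v(\tau)\le-v(\tau)$.

In both cases $v(\tau\gamma(z)^3)<0$. ∎

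Lemma 5 holds for every uniformizer, and valuation rings are integrally closed. Therefore

$$
R_{\mathfrak p,N}(F)\subseteq R_{\mathfrak p}(F)\quad\text{for all }N. \tag{3}
$$

From now on, fix $\tau$ of minimal height.

**Lemma 6.** *Every $r\in R_{\mathfrak p}(F)$ lies in some $R_{\mathfrak p,N}(F)$.*

*Proof.* We may assume $r\ne0$. Put $\Lambda=\mathcal O[\gamma(F)]$. If $\tau$ and $1/r$ generated a proper ideal of $\Lambda[1/r]$, Chevalley's theorem would give a valuation $v$ that is nonnegative on $\Lambda$, with $v(\tau)>0$ and $v(r)<0$. It would be good by Lemma 5, a contradiction.

So they generate the unit ideal. This gives a relation
$$
(1+\tau\beta)r^m+\alpha_1r^{m-1}+\dots+\alpha_m=0,\qquad m\ge1,\quad\alpha_i,\beta\in\Lambda .
$$
If $1+\tau\beta\neq0$, divide by it. If $1+\tau\beta=0$, then $1+\tau\Lambda=\Lambda$. In that case use instead that $r$ is algebraic over the fraction field of $\Lambda$: it is either a pole of $\gamma$ or a solution of $\gamma(X)=\gamma(r)$. Either way, $r$ is a root of a monic polynomial whose coefficients have the form $\alpha/(1+\tau\beta)$ with $\alpha,\beta\in\Lambda$.

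The finitely many $\alpha$ and $\beta$ involved are values of polynomials $g_1,\dots,g_s\in\mathcal O[\bar Y]$ at tuples from $\gamma(F)$. All of them are then values of the single polynomial
$$
g=\gamma(\tau)^{-1}\sum_iZ_i\,g_i(\bar Y),
$$
obtained by setting one $Z_i$ equal to $\gamma(\tau)$ and the others equal to $\gamma(0)=0$. ∎

### One quadratic form

Write $\Phi_a(X,Y)=X^2+XY+aY^2$. We make three choices.

* Choose $c\in\mathcal O$ with $X^2+X+c$ irreducible modulo $\mathfrak p$. This is possible because $x\mapsto x^2+x$ is not injective on $\mathbb F_q$. Both $c$ and $1-4c$ are then units of $\mathcal O$.
* Choose a finite set $S\ni\mathfrak p$ of places of $K$ outside which $c$, $1-4c$ and $\tau$ are units.
* By weak approximation, choose a uniformizer $d\in K$ at $\mathfrak p$ such that $d\gamma(\tau)^3$ has a pole at every other place in $S$.

For $r\neq0$ put
$$
h(z)=\frac1c+\frac1{\tau r^2}+d\,\gamma(z)^3 .
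$$
Let $\varphi(r)$ be the formula over $K$ saying that either $r=0$, or there are $z$ and $a$ with $a\,h(z)=1$ for which the form

$$
\Phi_c(X_1,X_2)+\tau\,\Phi_a(X_3,X_4) \tag{4}
$$

has a nontrivial zero.

**Lemma 7.** *In every extension $F/K$, $\varphi(r)$ implies $r\in R_{\mathfrak p}(F)$. If $F/K$ is finite, the converse holds.*

*Proof.* Suppose $v$ is good and $v(r)<0$. For any $z$, the last two terms of $h(z)$ have positive value, so $a=1/h(z)$ has the same residue as $c$. The common reduction of $\Phi_a$ and $\Phi_c$ has no nontrivial zero over $\mathbb F_q$. Hence
$$
v(\Phi_a(x,y))=v(\Phi_c(x,y))=2\min(v(x),v(y)).
$$
The least positive value $v(\tau)$ is not twice a value. So (4) has no nontrivial zero, and $\varphi(r)$ fails.

Now let $F/K$ be finite and $0\neq r\in R_{\mathfrak p}(F)$. For each place $w$ of $F$ above $S$, we find $z_w\in F$ with $w(h(z_w))<0$.

* If $w(h(0))<0$, take $z_w=0$. This covers every good $w$, since there $w(c)=0$ and $w(\tau r^2)>0$.
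* Otherwise it suffices to arrange $w(d\gamma(z_w)^3)<0$. If $w$ lies above $\mathfrak p$, it is not good, and Lemma 5 supplies $z_w$. If it does not lie above $\mathfrak p$, take $z_w=\tau$.

By weak approximation and continuity, a single $z\in F$ works for all these $w$. Put $a=1/h(z)$, so that $w(a)>0$ for every $w$ above $S$. In particular $1-4a\ne0$, and (4) is nondegenerate.

At places above $S$, Hensel's lemma gives a root of $X^2+X+a$, hence a nontrivial local zero of (4). At every other place, the subform $\Phi_c(X_1,X_2)+\tau X_3^2$ reduces to a smooth conic over a finite field. This conic has a point, which lifts by Hensel's lemma. By Hasse–Minkowski, (4) has a nontrivial zero over $F$. ∎

*Proof of Theorem 2.* By Lemmas 6 and 7, no extension of $K$ contains an element that satisfies $\varphi$ and lies outside every $R_{\mathfrak p,N}$. By the compactness theorem, there is a single $N$ such that $\varphi(r)$ implies $r\in R_{\mathfrak p,N}(F)$ in every extension $F/K$. For finite $E/K$, Lemma 7 now gives $R_{\mathfrak p}(E)\subseteq R_{\mathfrak p,N}(E)$. The reverse inclusion is (3). ∎
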